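\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Main Theorem}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}[1]{\mathfrak{#1}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title[The Homogeneity Conjecture on compact Lie groups]{The Homogeneity Conjecture on compact Lie groups and weakly symmetric spaces}
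\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wolf's Homogeneity Conjecture, which is known to be false in general, predicts that the quotient of a homogeneous Riemannian manifold by a discrete group of Clifford--Wolf translations is homogeneous. We show that $\SU(2)$ is the only nontrivial compact simply connected Lie group on which it holds for all left-invariant metrics. On $\mathrm{G}_2$ the quotient can even have finite isometry group. The conjecture also fails for weakly symmetric spaces. Counterexamples exist exactly in the dimensions $d\geq 3$, and compact ones exactly in the dimensions $d\geq 5$.

The weakly symmetric examples come from noncentral complex structures in the Lie algebra of a compact group, the objects that Dom\'{\i}nguez-V\'azquez used to produce inhomogeneous isoparametric foliations on complex projective spaces.
\end{abstract}

\maketitle

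\section{Introduction}

An isometry of a Riemannian manifold is a \emph{Clifford--Wolf translation} if it moves all points by the same distance. These isometries appear when one asks which quotients of a homogeneous space are again homogeneous. Let $M$ be a simply connected homogeneous Riemannian manifold, and let $\Gamma$ be a group of isometries of $M$ that acts freely and properly discontinuously. If $\Gamma\backslash M$ is homogeneous, then the centralizer of $\Gamma$ is transitive on $M$, so $\Gamma$ consists of Clifford--Wolf translations. Wolf's \emph{Homogeneity Conjecture}, which dates from the early 1960s, is the converse statement. We will say that $M$ \emph{satisfies the conjecture} if the converse holds for every such $\Gamma$, and that $M$ is a \emph{counterexample} otherwise.

The conjecture has been verified in many cases; see \cite{Wo23} for a survey. It holds for symmetric spaces, by work of Wolf \cite{Wo62}, Freudenthal \cite{Fr63}, and Ozols \cite{Oz74}. It holds in the presence of a transitive semisimple group without compact factors \cite{DMW86}, or of a transitive exponential solvable group \cite{Wo17}. Wolf also proved it for all invariant metrics on the simply connected homogeneous spaces that admit an invariant metric of positive curvature \cite[Th.~7.2]{Wo20}. In particular, it holds for all left-invariant metrics on $\SU(2)$.

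However, the conjecture is false in general. Xu and Deng \cite{XD} found a left-invariant metric on the ten-dimensional group $\Sp(2)$ that is a counterexample, with $\Gamma$ cyclic of odd order. Very recently, Yan and Zhang \cite{YZ26} have given normal homogeneous counterexamples. The problem is now to find out where the conjecture is valid, and how much symmetry the quotient must retain when it is not. Two classes deserve attention, because they are the closest to the symmetric spaces: compact Lie groups with left-invariant metrics, and weakly symmetric spaces. The purpose of this article is to settle both.

Our starting point is an idea of Dom\'{\i}nguez-V\'azquez \cite{Do16}, which builds on an example of Xiao \cite{Xi00}. Let $K$ be a compact connected group of orthogonal transformations of a Euclidean space. Instead of fixing a complex structure on this space, one considers all complex structures in the Lie algebra of $K$. These are the elements on which every weight takes the value $\pm1$, and they form finitely many adjoint orbits. For the isotropy representation of an irreducible inner symmetric space of rank at least two, each of them projects the $K$-orbits to an isoparametric foliation on a complex projective space. This foliation is homogeneous precisely when the complex structure is central \cite[Th.~5.1 and~7.2]{Do16}. Thus, a noncentral complex structure destroys homogeneity while keeping its metric consequences. We will use this phenomenon to construct Clifford--Wolf translations of weakly symmetric spaces. On groups we use shortest logarithms, and obtain the following classification.

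\begin{maintheorem}\label{main:groups}
Let $G$ be a nontrivial compact simply connected Lie group. Then all left-invariant metrics on $G$ satisfy the Homogeneity Conjecture if and only if $G\cong\SU(2)$.

Moreover, if $G\not\cong\SU(2)$, there are naturally reductive left-invariant metrics on $G$ that are counterexamples and are arbitrarily close to a bi-invariant metric. The group $\Gamma$ can be taken to be:
\begin{itemize}
\item cyclic of order two, if $G$ has a simple factor of rank at least two,
\item cyclic of order four, if $G\cong\SU(2)^r$ with $r\geq2$.
\end{itemize}
\end{maintheorem}

One might still hope that the quotient always keeps some continuous symmetry. It does not.

\begin{maintheorem}\label{main:finite}
Let $G=\mathrm{G}_2$, or $G=\Spin(2^r-1)$ with $r\geq3$. There are a finite subgroup $\Gamma$ of $G$ and left-invariant metrics on $G$, arbitrarily close to a bi-invariant metric, such that $\Gamma$ acts on the left by Clifford--Wolf translations and the isometry group of $\Gamma\backslash G$ is finite.
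\end{maintheorem}

Recall that a complete Riemannian manifold is \emph{weakly symmetric} if every tangent vector is mapped to its negative by some isometry that fixes its base point. The theorem of Wolf, Freudenthal, and Ozols does not extend to these spaces.

\begin{maintheorem}\label{main:weak}
Let $l\geq4$ be even, and let $M$ be the Stiefel manifold of orthonormal pairs in $\R^l$, with the metric induced from $\R^l\oplus\R^l$. Then $M$ is compact, simply connected, and weakly symmetric. For every $N\geq3$ there is a cyclic group $\Gamma$ of order $N$ of Clifford--Wolf translations of $M$ such that $\Gamma\backslash M$ is not homogeneous.
\end{maintheorem}

For $l=4$ this manifold has dimension five. Together with a noncompact example of a different nature, the Main Theorems determine the dimensions in which the conjecture is true.

\begin{theorem*}
There is a counterexample of dimension $d$ if and only if $d\geq3$. There is a compact counterexample of dimension $d$ if and only if $d\geq5$.
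\end{theorem*}

Two mechanisms enter the proofs. On the one hand, the minimizing geodesics from the identity of a compact group to an involution are parametrized by an adjoint orbit of complex structures. If the metric is stretched in one or two directions, one can move inside this orbit so as to avoid them, and the distance does not change. On the other hand, the Hopf circles of a complex structure in the Lie algebra of $K$ are great circles contained in the $K$-orbits, and so they are minimizing up to half their length. The second mechanism is a global form of a fact due to Berestovskii and Nikonorov \cite{BN08}: on a compact manifold, a Killing field of constant length generates Clifford--Wolf translations for small times.

The positive halves of our statements are deduced from the theorems quoted above. To the best of our knowledge, the negative halves are new, except for the existence of a counterexample on $\Sp(2)$ and in the dimensions that can be reached from \cite{XD} and \cite{YZ26}. Nothing from these two papers is used here, and we have not compared our examples with theirs in detail.

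Section~\ref{sec:killing} describes the Killing fields of the metrics that we will use. In Section~\ref{sec:complex} we construct Clifford--Wolf translations, first on groups (\S\ref{subsec:logs} and \S\ref{subsec:stretch}) and then on orbits in spheres (\S\ref{subsec:hopf}). Main Theorems~\ref{main:groups} and~\ref{main:finite} are proved in Section~\ref{sec:groups}, and Main Theorem~\ref{main:weak} in Section~\ref{sec:weak}. Section~\ref{sec:dim} deals with the dimensions of the counterexamples.

\section{Killing fields on the quotients}\label{sec:killing}

This section provides the tools to show that a quotient is not homogeneous. All manifolds are assumed to be connected.

Let $\Gamma$ act freely, properly discontinuously, and isometrically on $M$. The Killing fields of $\Gamma\backslash M$ are the projections of the $\Gamma$-invariant Killing fields of $M$. Hence:
\begin{equation}\label{eq:span}
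\begin{gathered}
\text{if $\Gamma\backslash M$ is homogeneous, then the $\Gamma$-invariant Killing fields}\\
\text{span $T_pM$ for every $p\in M$.}
\end{gathered}
\end{equation}

Let $G$ be a compact simply connected Lie group, with identity element $e$ and Lie algebra $\g{g}$. Then $\g{g}$ is semisimple. Let $\langle\cdot,\cdot\rangle$ be the negative of its Killing form. Given a positive semidefinite self-adjoint endomorphism $P$ of $\g{g}$, we denote by $g_P$ the left-invariant metric determined by $\langle(\Id+P)\,\cdot,\cdot\rangle$, and by $d_P$ its distance function. In particular, $g_0$ is bi-invariant and $g_P\geq g_0$. For $w\in\g{g}$, let $w\otimes w$ be the endomorphism $X\mapsto\langle X,w\rangle w$, and abbreviate $g_w=g_{w\otimes w}$ and $d_w=d_{w\otimes w}$. We write $\g{z}(\cdot)$ for centralizers in $\g{g}$, and we put
\[
\g{n}_P=\{B\in\g{g}:\ad(B)P=P\ad(B)\}.
\]
Note that $\g{n}_{w\otimes w}=\g{z}(w)$.

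For $A,B\in\g{g}$, let $Y_{A,B}$ be the vector field on $G$ with flow $x\mapsto\exp(tA)\,x\exp(-tB)$. Its value at $x$, translated to $e$ on the left, is $\Ad(x^{-1})A-B$. The map $(A,B)\mapsto Y_{A,B}$ is injective, and its image is the space of Killing fields of the symmetric space $(G,g_0)$. The left translation $L_\gamma$ maps $Y_{A,B}$ to $Y_{\Ad(\gamma)A,B}$.

\begin{proposition}\label{prop:killing}
Assume that $G$ is simple or that $\rank P=1$. Then the Killing fields of $g_P$ are exactly the fields $Y_{A,B}$ with $A\in\g{g}$ and $B\in\g{n}_P$.
\end{proposition}

\begin{proof}
The fields $Y_{A,0}$ are Killing for every left-invariant metric. The field $Y_{0,B}$ is Killing for $g_P$ if and only if $\ad(B)$ is skew-symmetric for $\langle(\Id+P)\,\cdot,\cdot\rangle$, that is, if and only if $B\in\g{n}_P$. It remains to see that every Killing field of $g_P$ has the form $Y_{A,B}$.

If $G$ is simple, this is a theorem of Ochiai and Takahashi \cite{OT76}: for any left-invariant metric on a compact connected simple Lie group, the identity component of the isometry group consists of products of left and right translations.

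Let now $P=\varepsilon\,u\otimes u$, with $|u|=1$ and $\varepsilon>0$. The left-invariant field $U$ determined by $u$ is a unit Killing field of $g_0$. Its integral curves are therefore, locally, the totally geodesic fibers of a Riemannian submersion, and $g_P$ is the canonical variation of $g_0$ with factor $1+\varepsilon$. The Ricci tensor of $g_0$ is $\frac14g_0$, and its Levi-Civita connection satisfies $\nabla_XU=\frac12[X,u]$. By \cite[Prop.~9.70]{Be87}, the Ricci tensor of $g_P$ is given by
\[
\Ric(u,u)=\tfrac14(1+\varepsilon)^2,\qquad \Ric(u,X)=0,\qquad \Ric(X,X)=\tfrac14|X|^2-\tfrac{\varepsilon}{2}|[u,X]|^2,
\]
for $X\perp u$. Thus $\R U$ is the eigenspace of the eigenvalue $(1+\varepsilon)/4$, and all other eigenvalues are at most $1/4$. Hence every isometry of $g_P$ maps $U$ to $\pm U$. It then preserves
\[
g_0=g_P-\frac{\varepsilon}{(1+\varepsilon)^2}\,g_P(U,\cdot)^2.
\]
So the Killing fields of $g_P$ are Killing fields of $g_0$, and the result follows.
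\end{proof}

Combining this with \eqref{eq:span}, we get:

\begin{corollary}\label{cor:quotient}
Assume that $G$ is simple or that $\rank P=1$. Let $\Gamma$ be a finite subgroup of $G$, acting by left translations. Then the space of Killing fields of $(\Gamma\backslash G,g_P)$ is isomorphic to $\g{z}(\Gamma)\oplus\g{n}_P$. If this quotient is homogeneous, then
\[
\g{z}(x^{-1}\Gamma x)+\g{n}_P=\g{g}\qquad\text{for every }x\in G.
\]
\end{corollary}

\section{Complex structures and Clifford--Wolf translations}\label{sec:complex}

We present here our two constructions of Clifford--Wolf translations. By a complex structure we always mean a skew-symmetric endomorphism whose square is $-\Id$. In \S\ref{subsec:logs} and \S\ref{subsec:stretch} we keep the notation of Section~\ref{sec:killing}.

\subsection{Shortest logarithms}\label{subsec:logs}

For $\gamma\in G$, the set
\[
\Lambda(\gamma)=\{X\in\g{g}:\exp X=\gamma,\ |X|=d_0(e,\gamma)\}
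\]
parametrizes the minimizing geodesics of $g_0$ from $e$ to $\gamma$. It is nonempty, and $\Lambda(x\gamma x^{-1})=\Ad(x)\Lambda(\gamma)$.

Fix a maximal abelian subalgebra $\g{t}$ of $\g{g}$ and a set of positive roots. We regard the roots as real forms on $\g{t}$, so that $\ad(H)$ acts on the root space of $\alpha$ as multiplication by $i\alpha(H)$. Consider the closed alcove
\[
\mathcal{A}=\{H\in\g{t}:0\leq\alpha(H)\leq2\pi\text{ for all }\alpha>0\}.
\]
We need two classical properties of compact simply connected groups \cite[Ch.~IX, \S5]{Bo05}. The centralizer of every element is connected, and every conjugacy class contains $\exp H$ for exactly one $H\in\mathcal{A}$. Part (i) of the next lemma is a well-known consequence of them.

\begin{lemma}\label{lemma:logs}
Let $\gamma\in G$, let $K$ be its centralizer, and let $\g{k}=\g{z}(\gamma)$. We have:
\begin{itemize}
\item[(i)] $\Lambda(\gamma)$ is an adjoint orbit of $K$ in $\g{k}$. In particular, it is connected and simply connected.
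\item[(ii)] Assume that $\Ad(\gamma)^2=\Id$, and let $\g{p}$ be the $(-1)$-eigenspace of $\Ad(\gamma)$. If $\pi X\in\Lambda(\gamma)$, then $\ad(X)\rvert_{\g{p}}$ is a complex structure on $\g{p}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $X\in\Lambda(\gamma)$. Since $\exp(tX)$ commutes with $\gamma$, we have $X\in\g{k}$. The geodesic $t\mapsto\exp(tX)$ has no conjugate points for $0<t<1$, so the eigenvalues of $\ad(X)$ have modulus at most $2\pi$. Hence $X$ is conjugate to an element of $\mathcal{A}$, which must be the one that represents the conjugacy class of $\gamma$.

It follows that any other $Y\in\Lambda(\gamma)$ has the form $Y=\Ad(k)X$ with $k\in G$. Taking exponentials, we see that $k\in K$. As $K$ preserves $\Lambda(\gamma)$, this set is one $K$-orbit. Adjoint orbits of compact connected groups are connected and simply connected, which proves (i).

In the situation of (ii), $\ad(X)$ preserves $\g{p}$, and $e^{\pi\ad(X)}=-\Id$ on $\g{p}$. The eigenvalues of $\ad(X)\rvert_{\g{p}}$ are therefore odd multiples of $i$. Since their modulus is at most $2$, they are $\pm i$.
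\end{proof}

\subsection{Stretching the metric}\label{subsec:stretch}

The displacement of $L_\gamma$ at a point $x$ of $(G,g_P)$ is
\begin{equation}\label{eq:displacement}
d_P(x,\gamma x)=d_P(e,x^{-1}\gamma x).
\end{equation}
Thus $L_\gamma$ is a Clifford--Wolf translation if and only if $d_P(e,\cdot)$ is constant on the conjugacy class of $\gamma$. For $P=0$ this is always the case.

\begin{lemma}\label{lemma:kernel}
We have $d_P(e,\gamma)\geq d_0(e,\gamma)$, with equality if and only if $\Lambda(\gamma)$ meets $\ker P$. In particular, if $\Lambda(\gamma')$ meets $\ker P$ for every conjugate $\gamma'$ of $\gamma$, then $L_\gamma$ is a Clifford--Wolf translation of $(G,g_P)$.
\end{lemma}

\begin{proof}
The inequality holds because $g_P\geq g_0$. For $X\in\Lambda(\gamma)$, the curve $\exp(tX)$, $0\leq t\leq1$, has $g_P$-length $(|X|^2+\langle PX,X\rangle)^{1/2}$. If $X\in\ker P$, this gives equality.

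Conversely, assume that equality holds. A $g_P$-minimizing geodesic from $e$ to $\gamma$ then has $g_0$-length at most $d_0(e,\gamma)$. So it is a reparametrization of $\exp(tX)$ for some $X\in\Lambda(\gamma)$. Comparing lengths, we get $\langle PX,X\rangle=0$, that is, $PX=0$.

The last claim follows from \eqref{eq:displacement}, since $d_0(e,\cdot)$ is a class function.
\end{proof}

The following theorem is the main step towards Main Theorems~\ref{main:groups} and~\ref{main:finite}.

\begin{theorem}\label{th:CW}
Let $\gamma\in G$ and $\g{k}=\g{z}(\gamma)$. We have:
\begin{itemize}
\item[(i)] If $\gamma^2=e$, then $L_\gamma$ is a Clifford--Wolf translation of $(G,g_P)$ for every $P$ of rank at most two.
\item[(ii)] $L_\gamma$ is a Clifford--Wolf translation of $(G,g_w)$ for every $w\in\g{g}$ if and only if $\Lambda(\gamma)$ is orthogonal to the center of $\g{k}$.
\end{itemize}
\end{theorem}

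\begin{proof}
We start with (i). The hypothesis is invariant under conjugation, so by Lemma~\ref{lemma:kernel} it suffices to show that $\Lambda(\gamma)$ meets $\ker P$. Write $\ker P$ as the kernel of a linear map $f\colon\g{g}\to\R^2$. Since $\gamma=\gamma^{-1}$, we have $-\Lambda(\gamma)=\Lambda(\gamma)$. If $f$ had no zero on $\Lambda(\gamma)$, then $h=f/|f|$ would be a continuous map $\Lambda(\gamma)\to S^1$ with $h(-X)=-h(X)$.

Take a path $c$ in $\Lambda(\gamma)$ from some $X$ to $-X$. Along $c$, the argument of $h$ changes by an odd multiple of $\pi$. Along $-c$, it changes by the same amount. Hence $h$ has odd degree on the loop formed by $c$ and $-c$. This is impossible, because $\Lambda(\gamma)$ is simply connected by Lemma~\ref{lemma:logs}(i).

Now we prove (ii). Let $X\in\Lambda(\gamma)$, and let $X_0$ be its orthogonal projection onto the center of $\g{k}$. As $K$ is connected, $X_0$ is the center of mass of the orbit $\Lambda(\gamma)=\Ad(K)X$.

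Assume that $X_0=0$. For every conjugate $\gamma'$ of $\gamma$, the function $\langle w,\cdot\rangle$ has mean value zero on the connected set $\Lambda(\gamma')$. Hence it vanishes somewhere, and Lemma~\ref{lemma:kernel} applies.

Assume that $X_0\neq0$, and take $w=X_0$. Then $\langle w,\cdot\rangle=|w|^2$ on $\Lambda(\gamma)$, so $d_w(e,\gamma)>d_0(e,\gamma)$. But $\langle w,\cdot\rangle$ has mean value zero on the connected set $\Ad(G)X$, because $\g{g}$ is semisimple. Therefore some conjugate $\gamma'$ satisfies $d_w(e,\gamma')=d_0(e,\gamma)$, and the displacement of $L_\gamma$ is not constant.
\end{proof}

\begin{remark}
Let us explain the relation with \cite{Do16}. Let $G$ be simple, and let $\Ad(\gamma)$ have order two. Then $G/K$ is an inner symmetric space; assume that its rank is at least two. By Lemma~\ref{lemma:logs} and \cite[Th.~5.1]{Do16}, $\frac1\pi\Lambda(\gamma)$ is one of the $K$-orbits of complex structures that preserve the isoparametric foliation of $\g{p}$ by $K$-orbits.

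By \cite[Th.~7.2]{Do16}, the projected foliation is homogeneous exactly when this orbit is a point. In that case Theorem~\ref{th:CW}(ii) shows that $L_\gamma$ fails to be a Clifford--Wolf translation for some $g_w$. In contrast, if $G/K$ is not Hermitian, then all projected foliations are inhomogeneous, and $L_\gamma$ is a Clifford--Wolf translation for all $g_w$, since $\g{k}$ is semisimple.
\end{remark}

\begin{remark}
The simplest instance of Theorem~\ref{th:CW}(i) is $\gamma=\mathrm{diag}(-1,-1,1)$ in $\SU(3)$. Here $\Lambda(\gamma)$ is a round sphere centered at the origin of the three-dimensional subalgebra $\g{su}(2)$, namely the twistor sphere of $G/K=\mathbb{C}P^2$. It clearly meets every subspace of codimension two.
\end{remark}

\subsection{Hopf circles on orbits}\label{subsec:hopf}

Let $V$ be a Euclidean space, and let $K$ be a compact connected subgroup of $\SO(V)$ with Lie algebra $\g{k}$. Let $M\neq\{0\}$ be an orbit of $K$, with the induced metric. Every complex structure $J\in\g{k}$ defines a Killing field $\xi$ on $M$, given by $\xi_p=Jp$.

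\begin{proposition}\label{prop:hopf}
In this situation, we have:
\begin{itemize}
\item[(i)] $e^{tJ}$ is a Clifford--Wolf translation of $M$ for every $t\in\R$.
\item[(ii)] Let $N\geq3$, and let $\Gamma$ be the group generated by $\gamma=e^{2\pi J/N}$. Then $\Gamma$ acts freely on $M$. If $\Gamma\backslash M$ is homogeneous, then $\Ric(\xi,\xi)$ is constant on $M$.
\end{itemize}
\end{proposition}

\begin{proof}
The orbit $M$ lies in a sphere of some radius $\rho$. We may assume that $|t|\leq\pi$. For $p\in M$, the arc
\[
s\mapsto e^{sJ}p=\cos(s)\,p+\sin(s)\,Jp,
\]
with $s$ between $0$ and $t$, lies in $M$ and has length $\rho|t|$. It is minimizing in the sphere, and hence also in $M$. This proves (i), and shows that $\Gamma$ acts freely.

If $|t|<\pi$, this arc is the only minimizing curve between its endpoints in the sphere, and so also in $M$. Since $2\pi/N<\pi$, the vector $\xi_p$ is the initial velocity of the unique minimizing geodesic $[0,2\pi/N]\to M$ from $p$ to $\gamma p$. Consequently, every isometry that commutes with $\gamma$ preserves $\xi$ and the function $\Ric(\xi,\xi)$. This applies to the flows of the $\Gamma$-invariant Killing fields, and (ii) follows from \eqref{eq:span}.
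\end{proof}

\section{Compact Lie groups}\label{sec:groups}

We now combine the translations of \S\ref{subsec:stretch} with Corollary~\ref{cor:quotient}.

\begin{proof}[Proof of Main Theorem~\ref{main:groups}]
Every left-invariant metric on $\SU(2)$ satisfies the conjecture by \cite[Th.~7.2]{Wo20}. Assume that $G\not\cong\SU(2)$. Our counterexamples will be metrics $g_w$ with $w\neq0$ as small as we wish.

Let $\g{t}$ be a maximal abelian subalgebra that contains $w$. Then $\g{t}$ and $\g{t}^\perp$ are orthogonal for $g_w$, and $g_w$ agrees with $g_0$ on $\g{t}^\perp$. Such metrics are naturally reductive, by D'Atri and Ziller \cite[Th.~1]{DZ79}. We distinguish two cases.

\smallskip
\emph{Case 1: $G$ has a simple factor $G_1$ of rank at least two.}
Take any nonzero $w\in\g{g}_1$. Let $T$ be a maximal torus of $G$ whose Lie algebra $\g{t}$ contains $w$. The Dynkin diagram of $\g{g}_1$ has an edge, so $\g{g}_1$ has simple roots $\alpha$, $\beta$ with $\beta(H_\alpha)=-1$. Here $H_\alpha\in\g{t}$ is the coroot of $\alpha$, normalized by $\alpha(H_\alpha)=2$.

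The element $\gamma=\exp(\pi H_\alpha)\in T\cap G_1$ satisfies $\gamma^2=e$, and it acts as $-\Id$ on the root space of $\beta$. Hence $\gamma$ has order two, and the $(-1)$-eigenspace $\g{p}$ of $\Ad(\gamma)$ is a nonzero subspace of $\g{g}_1$. By Theorem~\ref{th:CW}(i), the group $\Gamma=\{e,\gamma\}$ acts on $(G,g_w)$ by Clifford--Wolf translations.

Suppose that $\Gamma\backslash G$ is homogeneous. Corollary~\ref{cor:quotient} gives $\g{z}(\gamma)+\g{z}(w)=\g{g}$. Each of these two centralizers is the sum of $\g{t}$ and some of the real root planes. The root planes that do not lie in $\g{z}(\gamma)$ span $\g{p}$, so $\g{p}\subset\g{z}(w)$.

The subalgebra generated by $\g{p}$ is normalized by $\g{z}(\gamma)$ and by $\g{p}$. It is therefore an ideal of $\g{g}=\g{z}(\gamma)\oplus\g{p}$, and so it equals $\g{g}_1$. Thus $w$ is central in $\g{g}_1$, which is absurd.

\smallskip
\emph{Case 2: $G=\SU(2)^r$ with $r\geq2$.}
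Identify $\SU(2)$ with the unit quaternions, and $\g{su}(2)$ with the imaginary quaternions. Let $S^2$ be the sphere of imaginary quaternions of modulus one. Let $\Gamma$ be the cyclic group of order four generated by
\[
\gamma=(i,-1,1,\dots,1),\qquad\text{and put}\qquad w=s\,(i,i,0,\dots,0),\quad s>0.
\]
The element $\gamma^2$ has order two, so it acts as a Clifford--Wolf translation by Theorem~\ref{th:CW}(i). The conjugates of $\gamma$ and $\gamma^3$ are the elements $\gamma_v=(v,-1,1,\dots,1)$ with $v\in S^2$, and
\[
\Lambda(\gamma_v)=\bigl\{\bigl(\tfrac\pi2v,\ \pi v',\ 0,\dots,0\bigr):v'\in S^2\bigr\}.
\]
Such a vector is orthogonal to $w$ if and only if the $i$-component of $v'$ is $-\frac12$ times the $i$-component of $v$. This can be arranged for every $v$. By Lemma~\ref{lemma:kernel}, $\Gamma$ acts on $(G,g_w)$ by Clifford--Wolf translations.

Finally, both $\g{z}(\Gamma)$ and $\g{z}(w)$ project onto $\R i$ in the first factor of $\g{g}$. Their sum is not $\g{g}$, so $\Gamma\backslash G$ is not homogeneous by Corollary~\ref{cor:quotient}.
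\end{proof}

For Main Theorem~\ref{main:finite} we stretch the metric in two directions, which removes all symmetry on the right. We also use many involutions at once, which removes all symmetry on the left.

\begin{proposition}\label{prop:finite}
Let $G$ be simple. Let $\Gamma$ be a finite subgroup of $G$ such that $\g{z}(\Gamma)=0$ and $\gamma^2=e$ for all $\gamma\in\Gamma$. Then there are arbitrarily small $P$ such that $\Gamma$ acts on $(G,g_P)$ by Clifford--Wolf translations and $(\Gamma\backslash G,g_P)$ has finite isometry group.
\end{proposition}

\begin{proof}
Let $u_1\in\g{t}$ be a regular unit vector. Let $u_2\in\g{t}^\perp$ be a unit vector with nonzero component in every real root plane. Put
\[
P=\varepsilon_1\,u_1\otimes u_1+\varepsilon_2\,u_2\otimes u_2,\qquad\varepsilon_1>\varepsilon_2>0.
\]
By Theorem~\ref{th:CW}(i), $\Gamma$ acts by Clifford--Wolf translations.

Let $B\in\g{n}_P$. Then $\ad(B)$ preserves the eigenspaces $\R u_1$ and $\R u_2$ of $P$. Being skew-symmetric, it annihilates them. From $[B,u_1]=0$ we get $B\in\g{t}$, and then $[B,u_2]=0$ implies that all roots vanish on $B$. Hence $\g{n}_P=0$.

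By Corollary~\ref{cor:quotient}, $\Gamma\backslash G$ has no nonzero Killing field. Its isometry group is a compact Lie group of dimension zero, and so it is finite.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main:finite}]
It suffices to find a subgroup $\Gamma$ as in Proposition~\ref{prop:finite}. Let $r\geq3$ and $n=2^r-1$. Index an orthonormal basis $\{e_a\}$ of $\R^n$ by the nonzero vectors $a\in\Z_2^r$. For each linear form $\varphi$ on $\Z_2^r$, define $D_\varphi\in\Or(n)$ by
\[
D_\varphi e_a=(-1)^{\varphi(a)}e_a.
\]
These matrices form a group $\Delta\cong\Z_2^r$, and the lines $\R e_a$ are pairwise inequivalent $\Delta$-modules. Hence every matrix that commutes with $\Delta$ is diagonal, and the centralizer of $\Delta$ in $\g{so}(n)$ is zero.

If $r=3$, we can take for $\{e_a\}$ the standard basis of the imaginary octonions, which satisfies $e_ae_b=\pm e_{a+b}$ for $a\neq b$. Then each $D_\varphi$ defines an automorphism of the octonions, and $\Gamma=\Delta$ is the desired subgroup of $\mathrm{G}_2$.

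In general, if $\varphi\neq0$, then $D_\varphi$ has the eigenvalue $-1$ with multiplicity $k=2^{r-1}$, which is divisible by four. Therefore $D_\varphi\in\SO(n)$. Its lifts to $\Spin(n)$ have the form $\pm e_{a_1}\cdots e_{a_k}$ in the Clifford algebra, and their square is $(-1)^{k(k+1)/2}=1$. So the preimage $\Gamma$ of $\Delta$ in $\Spin(n)$ has the required properties.
\end{proof}

\section{Weakly symmetric spaces}\label{sec:weak}

In this section we apply Proposition~\ref{prop:hopf} to the Stiefel manifold
\[
M=\{(x,y)\in\R^l\oplus\R^l:|x|=|y|=1,\ \langle x,y\rangle=0\},\qquad l\geq4\text{ even}.
\]
It is a singular orbit of the isotropy representation of the Grassmannian of $2$-planes in $\R^{l+2}$. It has dimension $2l-3$, and it is simply connected. Fix a complex structure $J$ on $\R^l$, and let it act diagonally on $\R^l\oplus\R^l$. This is the noncentral complex structure behind Xiao's inhomogeneous isoparametric hypersurfaces \cite{Xi00}.

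The following fact is known (see \cite{Zi96}); we include its short proof.

\begin{lemma}\label{lemma:weak}
$M$ is weakly symmetric.
\end{lemma}

\begin{proof}
Regard the points of $M$ as $(l\times2)$-matrices $Z$. The group $\Or(l)\times\Or(2)$ acts transitively and isometrically by $Z\mapsto AZB^{-1}$. A tangent vector at $(e_1,e_2)$ consists of an upper block $C\in\g{so}(2)$ and a lower block $W$ of size $(l-2)\times2$. For $B\in\Or(2)$ and $D\in\Or(l-2)$, the element $(\mathrm{diag}(B,D),B)$ fixes $(e_1,e_2)$, and its differential is
\[
(C,W)\mapsto(BCB^{-1},\,DWB^{-1}).
\]
Given $(C,W)$, let $B$ be a reflection that commutes with the symmetric matrix $W^tW$. Then $BCB^{-1}=-C$. Moreover, the columns of $WB^{-1}$ and those of $-W$ have the same Gram matrix. Hence $DWB^{-1}=-W$ for some $D\in\Or(l-2)$.
\end{proof}

\begin{lemma}\label{lemma:ricci}
The Killing field $\xi_{(x,y)}=(Jx,Jy)$ satisfies
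\[
\Ric(\xi,\xi)=2(l-3)+2\langle Jx,y\rangle^2.
\]
\end{lemma}

\begin{proof}
The tangent space at $(x,y)$ is the orthogonal sum of the line spanned by $\eta=\frac1{\sqrt2}(y,-x)$ and the space of pairs $(u,v)$ with $u,v\in\{x,y\}^\perp$. An orthonormal normal frame of $M$ in $\R^l\oplus\R^l$ is
\[
\nu_1=(x,0),\qquad\nu_2=(0,y),\qquad\nu_3=\tfrac1{\sqrt2}(y,x).
\]
Let $S_j$ be the tangential part of $d\nu_j$. Then
\begin{align*}
S_1\eta&=\tfrac12\eta,&S_2\eta&=\tfrac12\eta,&S_3\eta&=0,\\
S_1(u,v)&=(u,0),&S_2(u,v)&=(0,v),&S_3(u,v)&=\tfrac1{\sqrt2}(v,u).
\end{align*}
In particular, $S_1+S_2=\Id$, $\tr S_1=\tr S_2=l-\frac32$, and $\tr S_3=0$. By the Gauss equation, the Ricci operator is
\[
\sum_{j=1}^3\bigl((\tr S_j)S_j-S_j^2\bigr)=\bigl(l-\tfrac32\bigr)\Id-S_1^2-S_2^2-S_3^2.
\]
It equals $l-2$ on $\R\eta$ and $l-3$ on $\eta^\perp$. Since $|\xi|^2=2$ and $\langle\xi,\eta\rangle=\sqrt2\,\langle Jx,y\rangle$, the formula follows.
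\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main:weak}]
The manifold $M$ is weakly symmetric by Lemma~\ref{lemma:weak}. It is an orbit of the diagonal action of $\SO(l)$, and $J\in\g{so}(l)$. By Proposition~\ref{prop:hopf}, $e^{2\pi J/N}$ generates a group $\Gamma$ of order $N$ that acts freely by Clifford--Wolf translations.

The function $\langle Jx,y\rangle$ takes the value $1$ at $(x,Jx)$. As $l\geq4$, it also takes the value $0$. By Lemma~\ref{lemma:ricci}, $\Ric(\xi,\xi)$ is not constant. Proposition~\ref{prop:hopf}(ii) then shows that $\Gamma\backslash M$ is not homogeneous.
\end{proof}

\section{The dimensions of the counterexamples}\label{sec:dim}

We end by proving the last theorem of the introduction. The missing ingredient is an example of dimension three.

Fix $a>1$. Let $E$ be $\R^3$, with coordinates $(x,y,\theta)$ and with the metric for which
\[
E_1=a^{-1}(\cos\theta\,\partial_x+\sin\theta\,\partial_y),\qquad
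E_2=a(-\sin\theta\,\partial_x+\cos\theta\,\partial_y),\qquad
E_3=\partial_\theta
\]
is an orthonormal frame. This is a left-invariant metric on the universal cover of the group of orientation-preserving motions of the plane. The corresponding right-invariant fields are spanned by
\[
\partial_x,\qquad\partial_y,\qquad R=\partial_\theta+x\,\partial_y-y\,\partial_x.
\]
The group is solvable but not exponential, so it is not covered by \cite{Wo17}.

\begin{proposition}\label{prop:E2}
The manifolds $E$ and $E\times\R$ are counterexamples, with $\Gamma\cong\Z$ generated by
\[
\gamma(x,y,\theta)=(x+1,\,y,\,\theta+2\pi).
\]
\end{proposition}

\begin{proof}
The map $\gamma$ preserves the frame, and $\Gamma$ acts freely and properly discontinuously. Fix $k\neq0$, and let $\delta(p)=d(p,\gamma^kp)$ for $p\in E$. The translations in $x$ and $y$, and the translation by $2\pi$ in $\theta$, are isometries that commute with $\gamma$. Hence $\delta$ is a continuous $2\pi$-periodic function of $\theta$ alone.

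Let $p$ be a point where $\delta$ attains its minimum, and let $c$ be a minimizing geodesic from $p$ to $\gamma^kp$. We use a standard inequality (cf.~\cite{Oz69}): for every point $q$ of $c$,
\[
\delta(q)\leq d(q,\gamma^kp)+d(\gamma^kp,\gamma^kq)=d(q,\gamma^kp)+d(p,q)=\delta(p).
\]
So $\delta$ is minimal all along $c$. But the coordinate $\theta$ sweeps an interval of length at least $2\pi$ along $c$. Therefore $\delta$ is constant, and $\Gamma$ consists of Clifford--Wolf translations.

Next we determine the Killing fields. We have
\[
[E_2,E_3]=a^2E_1,\qquad[E_3,E_1]=a^{-2}E_2,\qquad[E_1,E_2]=0.
\]
By Milnor's formulas \cite[Th.~4.3]{Mi76}, the frame diagonalizes the Ricci tensor, with eigenvalues
\[
\tfrac12(a^4-a^{-4}),\qquad-\tfrac12(a^4-a^{-4}),\qquad-\tfrac12(a^2-a^{-2})^2.
\]
These are nonzero and pairwise distinct. Hence every Killing field commutes with $E_1$, $E_2$, $E_3$, and is determined by its value at one point. It follows that the Killing fields are spanned by $\partial_x$, $\partial_y$, and $R$. Since $\gamma_*R=R-\partial_y$, the $\Gamma$-invariant ones are spanned by $\partial_x$ and $\partial_y$. By \eqref{eq:span}, $\Gamma\backslash E$ is not homogeneous.

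On $E\times\R$ we let $\Gamma$ act trivially on the second factor, so that the displacements do not change. The Ricci tensor acquires the additional simple eigenvalue $0$. The same argument shows that the $\Gamma$-invariant Killing fields form a space of dimension three, and hence the quotient is not homogeneous.
\end{proof}

\begin{theorem}
We have:
\begin{itemize}
\item[(i)] There is a compact counterexample of dimension $d$ if and only if $d\geq5$.
\item[(ii)] There is a counterexample of dimension $d$ if and only if $d\geq3$.
\end{itemize}
\end{theorem}

\begin{proof}
We first establish existence in (i). For $d=5$, take the Stiefel manifold $M$ of Section~\ref{sec:weak} with $l=4$. For $d=6$, apply Main Theorem~\ref{main:groups} to $\SU(2)\times\SU(2)$.

For $d\geq7$, take $M\times S^{d-5}$, where the group $\Gamma$ of Main Theorem~\ref{main:weak} acts trivially on the round sphere. The displacements are again constant. The minimizing geodesic from $(p,q)$ to $(\gamma p,q)$ is still unique, with initial velocity $(\xi_p,0)$, and the Ricci curvature in this direction is not constant. So the proof of Proposition~\ref{prop:hopf}(ii) shows that the quotient is not homogeneous.

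Existence in (ii) now follows from Proposition~\ref{prop:E2}.

Conversely, simply connected symmetric spaces satisfy the conjecture \cite{Wo62}, \cite{Fr63}, \cite{Oz74}. Every simply connected homogeneous Riemannian manifold of dimension at most two is symmetric, which completes (ii). In dimensions three and four, every such manifold is symmetric or isometric to a Lie group with a left-invariant metric \cite{Se77}, \cite{BB81}. The only compact simply connected Lie group of these dimensions is $\SU(2)$, and its left-invariant metrics satisfy the conjecture by \cite[Th.~7.2]{Wo20}. This completes (i).
\end{proof}

\end{document}
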